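\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\tO}{\widetilde{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Decode}{\mathtt{Decode}}

\title{Automata Minimization in Parallel: Trading Work for Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We study the parallel cost of minimizing a deterministic automaton
  with $n$ states and $m$ transitions. Parallel partition refinement
  needs depth linear in $n$, while the classical algorithm of
  polylogarithmic depth takes the transitive closure of a graph with
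  $n^2$ vertices. It was open whether the depth can be made
  polynomially smaller than $n$ with work close to that of Hopcroft's
  algorithm, or even with subquadratic work.

  We answer this question with randomized algorithms.
  a)~For every $1\le\rho\le n$, minimization can be done in depth
  $\tO(n/\rho)$ and work $\tO(m\rho^5)$. Thus an overhead of
  $n^\varepsilon$ in the work, for any $\varepsilon>0$, is enough for
  polynomially sublinear depth.
  b)~In polylogarithmic depth, work $\tO(m+n^\omega)$ suffices, where
  $n^\omega$ is the cost of matrix multiplication. The classical
  algorithm needs $n^{2\omega}$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Parallel algorithms for minimizing deterministic automata come in two
families. The first descends from the partition refinement of
Moore~\cite{Moore} and Hopcroft~\cite{Hopcroft}, and splits many
blocks of states at the same time, see~\cite{Tewari,MartensWijs}. Such
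algorithms can be economical in work, but Groote, Martens and de
Vink~\cite{Groote} proved that they need $\Omega(n)$ parallel steps on
some automata with $n$ states. The second goes back to Cho and
Huynh~\cite{ChoHuynh} and takes the transitive closure of the graph of
pairs of states. Its depth is polylogarithmic, but its work is about
$n^{2\omega}\ge n^4$. Martens and Wijs~\cite{MartensWijs} (see
also~\cite{Heemstra}) ask whether some other approach does better in
parallel than partition refinement, and they remark that a significant
saving over the transitive closure looks difficult. As far as we know,
no algorithm of depth $n^{1-\Omega(1)}$ and subquadratic work was
available, even for testing the equivalence of two automata over two
letters.

This paper gives such an algorithm. For an automaton with $m$
transitions and any parameter $1\le\rho\le n$, it has depth
$\tO(n/\rho)$ and work $\tO(m\rho^5)$ (Theorem~\ref{thm:main}). The
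exponent of the work can therefore be brought as close as we like to
that of Hopcroft's algorithm, with the depth remaining polynomially
sublinear.

The algorithm skips many rounds of Moore's refinement at once. Rounds
in which many states change block are rare, by Hopcroft's counting
argument, so the problem lies in long stretches during which few states
move. Such a stretch can be simulated on a small automaton, provided
that we know in advance which states are going to move. To find them we
use the adjunction between the backward propagation of differences and
the forward propagation of equalities (Lemma~\ref{lem:adjunction}). It
turns the question whether a given set of states will be split during
the next $\ell$ rounds into an inclusion between two partitions that we
can maintain as the computation proceeds. We ask this question for a
fixed random family of sets, and we recover the moving states from the
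answers by group testing.

The small automata are handled by a second algorithm, which we present
first, in Section~\ref{sec:matrices}. Applied to the whole input, it
minimizes in polylogarithmic depth and work $\tO(m+n^\omega)$
(Theorem~\ref{thm:nc}). Up to logarithmic factors, this is the cost of
a transitive closure on the states rather than on the pairs of states.

Both algorithms are randomized and err with polynomially small
probability. We do not obtain polynomially sublinear depth with work
$\tO(m)$.

\paragraph{Related work.}
Two special cases were already well understood. For one letter, JáJá
and Ryu~\cite{JaJaRyu} achieve logarithmic depth and nearly linear
work. For acyclic inputs, Dwork, Kanellakis and Stockmeyer~\cite{DKS}
solve term matching, and hence equivalence, by a randomized algorithm
of polylogarithmic depth at the cost of matrix multiplication. In the
presence of cycles, linear algebra gives parallel equivalence tests
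even for weighted automata~\cite{Tzeng,Kiefer}. Replacing letters by
random linear combinations of their matrices is a standard device in
that setting~\cite{Kiefer}. Used directly, it calls for a product of
$n$ matrices, and so for work $n^{\omega+1}$ in polylogarithmic
depth. Lemma~\ref{lem:few} removes the extra factor. Its proof is a
variant of the rank concentration arguments of polynomial identity
testing~\cite{ASS,FSS}.

For reachability in an explicitly given directed graph, trade-offs
between work and depth are due to Ullman and Yannakakis~\cite{UY} and
to Spencer~\cite{Spencer}. Sublinear depth with nearly linear work was
reached by Fineman~\cite{Fineman} and improved in~\cite{JLS}. We borrow
from Spencer the plan of looking ahead when a search is slow, and
from~\cite{KNS} that of refreshing the look-ahead information only
periodically. These algorithms cannot simply be run on the graph of
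pairs, which has $n^2$ vertices.

The two adjoint operators that we use are those of Hartmanis and
Stearns~\cite{HS}. The forward one also drives the equivalence test of
Hopcroft and Karp~\cite{HK}. We maintain its iterates layer by layer,
in the manner of Even and Shiloach~\cite{ES}, on top of the parallel
dynamic connectivity structure of~\cite{AABD}. Our tests are
independent set queries to a hidden graph, as in~\cite{Alon}, and we
read a state off the answers bit by bit, as in~\cite{CM}.

\section{Automata and Partitions}
\label{sec:partitions}

This section describes minimization through two operators on
partitions, and explains how partitions are represented.

\subsection{Two adjoint operators}

The input is a complete deterministic automaton with states
$Q=\{0,\dots,n-1\}$, $n\ge2$, over an alphabet $A$ of $k$ letters. It
has $m=kn$ transitions, and $qw$ denotes the state reached from $q$ by
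the word $w$. We assume that \emph{one letter acts as the identity}.
Adding such a letter at most doubles $m$ and does not change which
states are equivalent.

A partition of $Q$ is identified with its equivalence relation, so
$P'\subseteq P$ means that $P'$ refines $P$. The blocks of $P'$ inside
a block of $P$ are the \emph{parts} of that block. The input comes with
a partition $P_0$. Usually it separates the final states from the
others, but it may be arbitrary, which covers machines with
outputs. States $p,q$ are \emph{equivalent} if $(pw,qw)\in P_0$ for all
words $w$. To \emph{minimize} the automaton is to compute this
equivalence, take the quotient, and keep the states reachable from the
initial one.

\begin{defi}
  For partitions $P$ and $\Theta$, let
  \[
    R(P)=\{(p,q)\mid (pa,qa)\in P\text{ for all }a\in A\},
  \]
  and let $L(\Theta)$ be the least equivalence relation containing
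  $(pa,qa)$ for all $(p,q)\in\Theta$ and $a\in A$.
\end{defi}

Both operators are monotone, and the identity letter ensures that
$R(P)\subseteq P$ and $\Theta\subseteq L(\Theta)$. A pair $(p,q)$ is in
$R^j(P)$ exactly when $(pw,qw)\in P$ for all words $w$ of length $j$.

\begin{lem}[\cite{HS}]
  \label{lem:adjunction}
  For all $j\ge0$, we have $L^j(\Theta)\subseteq P$ if and only if
  $\Theta\subseteq R^j(P)$.
\end{lem}
\begin{proof}
  For $j=1$, both sides say that $(pa,qa)\in P$ whenever
  $(p,q)\in\Theta$ and $a\in A$. The general case follows by induction.
\end{proof}

We call $P_t=R^t(P_0)$, $t\ge0$, the \emph{Moore sequence}, and one
application of $R$ a \emph{round}. The number of blocks increases at
each round until the sequence becomes constant. Hence $P_t$ is the
equivalence of states as soon as $P_{t+1}=P_t$, and in particular for
$t\ge n$.

\begin{exa}
  Let $qa=\max(q-1,0)$, and let $0$ be the only final state. Each round
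  detaches a single state from the large block, and $n-2$ rounds are
  needed. Here one can skip rounds by squaring the map
  $q\mapsto qa$. With two nontrivial letters, skipping $\ell$ rounds in
  the same way may require a table for each of $2^\ell$ words. Our aim
  is to replace this exponential overhead by a polynomial one.
\end{exa}

\subsection{Storing and refining partitions}
\label{sec:stored}

We use a randomized CRCW PRAM with words of $O(\log m)$ bits. The
\emph{work} is the total number of operations and the \emph{depth} is
the parallel time. Logarithms are in base~$2$, and $\tO$ hides factors
polynomial in $\log m$. \emph{With high probability} means with
probability at least $1-m^{-c}$, for any constant $c$ fixed in
advance. We freely use parallel sorting, and balanced search trees with
subtree sizes, in which a batch of $s$ operations takes work $\tO(s)$
and depth $\tO(1)$, see~\cite{PVW}.

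A \emph{stored partition} gives each state $q$ the label
$\lambda(q)\in\{0,\dots,n-1\}$ of its block, and keeps the pairs
$(\lambda(q),q)$ in such a tree. The size of a block and its $i$-th
smallest state are then available in time $\tO(1)$. A stored partition
starts as $Q\times Q$, and an \emph{update} replaces it by a
refinement. Following Hopcroft, a largest part of each block keeps the
old label. The other parts receive labels never used before, and we say
that their states are \emph{relabelled}. Ties are broken, and new
labels are numbered consecutively, according to least states. The
labels thus depend only on the sequence of partitions. The block of a
relabelled state is at least halved, so that
\begin{equation}
  \label{eq:halving}
  \text{in each stored partition, each state is relabelled at most
    $\log n$ times.}
\end{equation}

To \emph{describe} an update is to list, for each block to be split,
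all its parts except possibly one. A description of total length $s$
can be carried out in work $\tO(1+s)$ and depth $\tO(1)$. Indeed, the
size of the unlisted part is found by subtraction. If it exceeds the
size of every listed part, the unlisted part is left alone. Otherwise
the block is at most twice as large as its lists, and we can afford to
enumerate it.

A single round is cheap once the previous update is known. This is the
round by round form of Hopcroft's method, compare~\cite{CC}.

\begin{lem}
  \label{lem:round}
  Suppose that the last update of a stored partition went from $P^-$ to
  $P\subseteq R(P^-)$ and relabelled the set $D$. Then $P$ can be
  updated to $R(P)$ in depth $\tO(1)$ and work $\tO(1+e)$, where $e$ is
  the number of transitions entering $D$.
\end{lem}
\begin{proof}
  Call $\{(a,\lambda(qa))\mid qa\in D\}$ the signature of $q$. If
  $(p,q)\in P$, then $pa$ and $qa$ had the same label before the last
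  update. The labels on $D$ are new. So $pa$ and $qa$ have the same
  label now exactly when both are outside $D$, or both are in $D$ with
  equal labels. Hence a pair of $P$ lies in $R(P)$ if and only if its
  two states have the same signature.

  The nonempty signatures have total size $e$, and we obtain them from
  precomputed lists of incoming transitions. Sorting the corresponding
  states by label and signature describes the update. In each block,
  the states with empty signature form the unlisted part.
\end{proof}

\section{Minimization in Polylogarithmic Depth}
\label{sec:matrices}

Let $\omega\le3$ be any constant such that $s\times s$ matrices can be
multiplied in $O(s^\omega)$ operations by a recursive bilinear
algorithm with rational coefficients. Such an algorithm has logarithmic
depth and is valid modulo every large enough prime.

\begin{thm}
  \label{thm:nc}
  A deterministic automaton with $n$ states and $m$ transitions can be
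  minimized, with high probability, in depth $\tO(1)$ and work
  $\tO(m+n^\omega)$.
\end{thm}

We replace letters by matrices and square repeatedly the space that
they span. Its dimension may grow far beyond what we can afford. We
first show that a few random elements of it are enough at each stage.

\subsection{Products with few distinct factors}

\begin{lem}
  \label{lem:few}
  Let $\FF$ be a field with more than $2^d$ elements, $V$ a linear
  space of $s\times s$ matrices over $\FF$, and $\varphi$ a linear form
  on $s\times s$ matrices. If $\varphi$ is nonzero on some product of
  $2^d$ elements of $V$, then it is nonzero on such a product with at
  most $1+2d\log s$ distinct factors.
\end{lem}
\begin{proof}
  We use induction on $d$, for all $\varphi$ at once. The case $d=0$ is
  clear. Let $d\ge1$, let $r=\lfloor 1+2(d-1)\log s\rfloor$, and
  suppose that $\varphi(YZ)\ne0$, where $Y$ and $Z$ are products of
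  $2^{d-1}$ elements of $V$. The induction hypothesis for the form
  $X\mapsto\varphi(XZ)$ lets us assume that $Y$ has at most $r$
  distinct factors. Applied next to $X\mapsto\varphi(YX)$, it lets us
  assume the same of $Z$. So there are monomials $f,f'$ of degree
  $2^{d-1}$ in $r$ noncommuting variables such that
  \[
    F(x,y)=\varphi\bigl(f(x_1,\dots,x_r)\,f'(y_1,\dots,y_r)\bigr)
  \]
  does not vanish identically on $V^r\times V^r$. We regard $F$ as a
  polynomial in the coordinates of the $x_i$ and $y_i$ in a basis
  of~$V$.

  For $J\subseteq\{1,\dots,r\}$, let $F_J$ be obtained from $F$ by
  substituting $x_i$ for $y_i$ for all $i\notin J$. Choose $J$ minimal
  under inclusion such that $F_J$ is a nonzero polynomial. For
  $I\subseteq J$, let $z^I$ be the tuple whose $i$-th entry is $y_i$ if
  $i\in I$, and $x_i$ otherwise. Over the field of rational functions,
  consider the matrix
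  \[
    N(I,I')=F\bigl(z^I,z^{J\setminus I'}\bigr),\qquad I,I'\subseteq J.
  \]
  This entry is a fixed bilinear form in $f(z^I)$ and
  $f'(z^{J\setminus I'})$, each of which has $s^2$ entries. Hence $N$
  has rank at most $s^2$.

  The entry $N(I,I)$ is obtained from $F_J$ by exchanging $x_i$ and
  $y_i$ for $i\in I$, so it is nonzero. If $I\ne I'$, take $i$ in their
  symmetric difference. The tuples $z^I$ and $z^{J\setminus I'}$ agree
  at $i$ and outside $J$. So $N(I,I')$ is obtained by a substitution
  from $F_{J\setminus\{i\}}$, which is zero. Thus $N$ has rank
  $2^{|J|}$, and $|J|\le2\log s$.

  Finally, $F_J$ has degree at most $2^d<|\FF|$, so it takes a nonzero
  value. This gives a product with at most $r+|J|\le1+2d\log s$
  distinct factors.
\end{proof}

\subsection{Repeated squaring}

The next lemma is stated for an arbitrary automaton over $A$, since we
will also apply it to automata other than the input. Logarithmic
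factors and probabilities still refer to $m$.

\begin{lem}
  \label{lem:squaring}
  Given an automaton over $A$ with $s\le n+1$ states, a partition $P$
  of its states, and $\ell=2^d\le2n$, we can compute $R^\ell(P)$ with
  high probability in depth $\tO(1)$ and work $\tO(ks+s^\omega)$.
\end{lem}
\begin{proof}
  Let $\FF$ be a prime field whose size lies between $m^{c'}$ and
  $2m^{c'}$, for a large constant $c'$. A suitable prime is found by
  sampling and testing. Let $v$ be a vector over $\FF$, indexed by the
  states, whose entries are equal exactly within the blocks of $P$. Let
  $T_w$ be the matrix with $T_w(p,q)=1$ if $pw=q$, and $0$
  otherwise. Then $T_wT_{w'}=T_{ww'}$ and $(T_wv)(p)=v(pw)$.

  Put $r=\lfloor1+2d\log s\rfloor$, and let $V_0$ be the span of the
  $T_a$, $a\in A$. For $i=0,\dots,d$, draw $X_{i,1},\dots,X_{i,r}$
  independently and uniformly from $V_i$, as random combinations of its
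  spanning matrices. Let $V_{i+1}$ be the span of the $r^2$ products
  $X_{i,j}X_{i,j'}$. At the end, put $p$ and $q$ in the same block when
  $(X_{d,j}v)(p)=(X_{d,j}v)(q)$ for all $j$. As $r$ and $d$ are
  $\tO(1)$, the work and depth are as claimed.

  Fix $p,q$, and let $\varphi(X)=(Xv)(p)-(Xv)(q)$. The space $V_d$ is
  contained in the span of the $T_w$ with $|w|=\ell$. So if
  $(p,q)\in R^\ell(P)$, then $\varphi$ vanishes on $V_d$ and the two
  states are put together.

  Suppose now that $(p,q)\notin R^\ell(P)$. Let $E_i$ be the event that
  $\varphi$ is nonzero on some product of $2^{d-i}$ elements of
  $V_i$. Then $E_0$ holds. If $E_i$ holds, Lemma~\ref{lem:few} gives a
  monomial $f$ of degree $2^{d-i}$ in $r$ variables such that
  $\varphi\circ f$ is a nonzero polynomial on $V_i^r$. By the
  Schwartz--Zippel lemma~\cite{Schwartz},
  $\varphi(f(X_{i,1},\dots,X_{i,r}))\ne0$, except with probability at
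  most $\ell/|\FF|$. For $i<d$, grouping the factors in twos yields
  $E_{i+1}$. For $i=d$, we get $\varphi(X_{d,j})\ne0$ for some $j$, and
  the states are separated. Over all pairs, the probability of error is
  at most $s^2(d+1)\ell/|\FF|$.
\end{proof}

Theorem~\ref{thm:nc} follows by taking $P=P_0$ and $n\le\ell<2n$. The
reachable states are found by squaring the adjacency matrix of the
automaton $O(\log n)$ times.

\section{Trading Work for Depth}
\label{sec:tradeoff}

We come to the main result. It does not depend on fast matrix
multiplication, and we take $\omega=3$ from now on.

\begin{thm}
  \label{thm:main}
  For every $1\le\rho\le n$, a deterministic automaton with $n$ states
  and $m$ transitions can be minimized, with high probability, in depth
  $\tO(n/\rho)$ and work $\tO(m\rho^5)$.
\end{thm}

The algorithm computes the equivalence on all states, reachable or
not. Running it on a disjoint union therefore compares two automata.

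\begin{cor}
  For every $0<\varepsilon\le1$, minimization and equivalence of
  deterministic automata can be solved with high probability in work
  $\tO(mn^\varepsilon)$ and depth $\tO(n^{1-\varepsilon/5})$.
\end{cor}

If $\rho\ge n^{2/5}$, then $m\rho^5\ge n^3$ and Theorem~\ref{thm:nc}
applies. So we assume $\rho<n^{2/5}$. The vertices reachable from a
source in a directed graph can be found with high probability in nearly
linear work and depth $n^{1/2+o(1)}$~\cite{JLS}, which is within our
bounds. It remains to compute the equivalence of states. We fix the
power of two $\ell$ such that $\rho/2<\ell\le\rho$, and we put
\[
  g=\ell^2\le n.
\]

The algorithm stores two members of the Moore sequence: the current
partition $P$, and an earlier one $B$ called the \emph{base}. A
\emph{jump} is an update from $P$ to $R^\ell(P)$. We need three tools:
\begin{enumerate}
\item a way to jump, given a small set containing the states that move
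  (Section~\ref{sec:jump});
\item tests that tell whether a given set of states is split by the end
  of the jump (Section~\ref{sec:tests});
\item a way to recover the small set from these tests
  (Section~\ref{sec:decode}).
\end{enumerate}
They are assembled in Section~\ref{sec:algorithm}.

\subsection{Covers and jumps}
\label{sec:jump}

\begin{defi}
  Let $P'\subseteq B$ be partitions. A \emph{cover} of $(B,P')$ is a
  set that contains at least one state of every pair in
  $B\setminus P'$. We write $M(B,P')$ for the set of states that a
  single update from $B$ to $P'$ would relabel.
\end{defi}

A set is a cover exactly when its complement meets at most one part of
each block of $B$. The complement of $M(B,P')$ consists of a largest
part of each block. Hence $M(B,P')$ is a cover of minimum size.

\begin{lem}
  \label{lem:jump}
  Let $B$ and $P\subseteq R(B)$ be stored partitions. Given a cover $C$
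  of $(B,R^\ell(P))$ with $|C|\le2g$, we can update $P$ to $R^\ell(P)$
  with high probability in depth $\tO(1)$ and work $\tO(kg+g^3)$.
\end{lem}
\begin{proof}
  Write $P'=R^\ell(P)$, and let $U$ be the union of the blocks of $B$
  that meet $C$. For $q\in C$ put $\sigma(q)=q$. For
  $q\in U\setminus C$, in the block $X$ of $B$, let $\sigma(q)$ be the
  least state of $X\setminus C$. Since $C$ is a cover,
  \begin{equation}
    \label{eq:sigma}
    (q,\sigma(q))\in P'\subseteq R^j(P)
    \qquad\text{for all $q\in U$ and $j\le\ell$.}
  \end{equation}
  The set $K=\sigma(U)$ has at most $2|C|$ states. We find it by
  inspecting at most the $|X\cap C|+1$ least states of each block $X$
  that meets $C$. After that, membership in $U$ and values of $\sigma$
  are obtained from labels in time $\tO(1)$, without enumerating $U$.

  Define an automaton on $K\cup\{\bot\}$ in which $\bot$ is a sink and,
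  for $q\in K$,
  \[
    q*a=\begin{cases}
      \sigma(qa)&\text{if }qa\in U,\\
      \bot&\text{otherwise.}
    \end{cases}
  \]
  The identity letter still acts as the identity. Let $\widehat R$ be
  the operator $R$ of this automaton, and let $\widehat P$ be the
  restriction of $P$ to $K$, with $\{\bot\}$ as an extra block.

  We claim that $\widehat R^j(\widehat P)$ and $R^j(P)$ agree on $K$
  for all $j\le\ell$. This holds for $j=0$. Assume it for some
  $j<\ell$. As both sequences decrease, we only have to consider
  $p,q\in K$ with $(p,q)\in R^j(P)$, and to show for each letter $a$
  that
  \[
    (pa,qa)\in R^j(P)\iff(p*a,q*a)\in\widehat R^j(\widehat P).
  \]
  Since $R^j(P)\subseteq R(B)$, the states $pa$ and $qa$ lie in one
  block of $B$. If this block avoids $C$, then $(pa,qa)\in P'$ and
  $p*a=q*a=\bot$, so both sides are true. If it meets $C$, the
  equivalence follows from~\eqref{eq:sigma} and the induction
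  hypothesis. This proves the claim.

  Lemma~\ref{lem:squaring}, applied to the small automaton, now gives
  the restriction of $P'$ to $K$ within the stated bounds. No block
  outside $U$ is split. Inside a block $X\subseteq U$ of $B$, every
  block of $P'$ is a subset of $C$, apart from the one containing
  $X\setminus C$ when that set is nonempty. Listing these subsets of
  $C$ describes the update of $P$.
\end{proof}

\subsection{Tests through the adjunction}
\label{sec:tests}

\begin{defi}
  A \emph{test} is a set $S\subseteq Q$. It is \emph{positive} if it
  contains both states of some pair in $B\setminus R^\ell(P)$, and
  \emph{negative} otherwise.
\end{defi}

Let $B_S$ be the partition that agrees with $B$ on $S$ and in which the
states outside $S$ are singletons. By Lemma~\ref{lem:adjunction},
\begin{equation}
  \label{eq:test}
  S\text{ is negative}\iff B_S\subseteq R^\ell(P)
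  \iff L^\ell(B_S)\subseteq P.
\end{equation}
In the last condition, all the work of looking $\ell$ rounds ahead is
on the side that does not depend on $P$. Moreover, $L^\ell(B_S)$ only
gets finer as $B$ does, and this makes it cheap to maintain.

We use the following result of Acar, Anderson, Blelloch and
Dhulipala~\cite[Theorem~1.1]{AABD}. The connected components of a graph
on $N$ fixed vertices can be maintained under batches of edge
insertions and deletions, with $O(\log^2N)$ expected amortized work per
edge and $O(\log^3N)$ depth per batch with high probability. The random
bits affect only the cost, and we will use the structure only on
updates that are independent of them. It keeps a spanning forest in the
Euler tour trees of~\cite{TDB}, which are skip lists augmented with
partial sums. Give weight $1$ to a fixed set of marked vertices and $0$
to the rest. Then, from any vertex, we obtain in polylogarithmic time
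an identifier of its component, the number of marked vertices in the
component, and the $i$-th of them.

\begin{lem}
  \label{lem:image}
  Let $\Theta$ be a stored partition that undergoes $u$ updates. Then
  $L(\Theta)$ can be maintained as a stored partition, with depth
  $\tO(1)$ per update with high probability, and expected total work
  $\tO(m+u)$.
\end{lem}
\begin{proof}
  Consider the undirected graph whose vertices are the states, which
  are marked, together with vertices $e_{q,a}$ and $v_{i,a}$ for
  $q\in Q$, $0\le i<n$ and $a\in A$. With $\lambda$ the labelling of
  $\Theta$, its edges are
  \[
    \{qa,\ e_{q,a}\}\quad\text{and}\quad\{e_{q,a},\ v_{\lambda(q),a}\}
    \qquad(q\in Q,\ a\in A).
  \]
  A simple path between two states with no state in its interior has
  the form $pa,e_{p,a},v_{i,a},e_{q,a},qa$ with
  $\lambda(p)=\lambda(q)=i$. So two states are connected if and only if
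  they are in the same block of $L(\Theta)$. We keep this graph in the
  connectivity structure. Initially $\Theta=L(\Theta)=Q\times Q$.
  Relabelling a state replaces $k$ edges, so by~\eqref{eq:halving}
  there are $O(m\log n)$ edge changes in all.

  After an update of $\Theta$ we perform all its deletions and
  insertions. By monotonicity, the new $L(\Theta)$ refines the old
  one. Suppose that an old block is split, and let $Z$ be the new
  component of one of its parts. The old graph had a path from this
  part to another one, and that path left $Z$ by an edge which has been
  deleted. So $Z$ contains an endpoint of a deleted edge.

  For each endpoint of a deleted edge, we therefore query its
  component, the number of states in it, and one of these states if
  there is any. We discard duplicates and components without states,
  and group the others by the old label of their states. Each split
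  block now has all its parts in its group. In each group we list the
  states of all components but a largest one, and this describes the
  update. The length of the description is the number of states
  relabelled in $L(\Theta)$, which totals at most $n\log n$
  by~\eqref{eq:halving}.
\end{proof}

\begin{lem}
  \label{lem:tests}
  Let $B$ and $P$ be stored partitions that undergo $u$ updates in all,
  and let $S$ be a fixed test. We can maintain whether $S$ is positive
  with expected total work $\tO(\ell(m+u))$. With high probability, the
  depth is $\tO(\ell)$ for the initialization and for each update of
  $B$, and $\tO(1)$ for each update of $P$.
\end{lem}
\begin{proof}
  We store $\Theta_j=L^j(B_S)$ for $0\le j\le\ell$. A first update
  gives $\Theta_0$ its initial value. When $B$ is updated, the
  relabelled states that lie in $S$, grouped by their new labels,
  describe the update of $\Theta_0$. In both cases we then update
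  $\Theta_1,\dots,\Theta_\ell$ in turn by Lemma~\ref{lem:image}.

  Each state has a label in $\Theta_\ell$ and a label in $P$. We keep
  these pairs of labels, with their multiplicities, in a search
  tree. The inclusion $\Theta_\ell\subseteq P$ holds exactly when the
  number of distinct pairs equals the number of blocks of
  $\Theta_\ell$. By~\eqref{eq:test}, this decides the test. The pair of
  a state changes only when the state is relabelled in one of the two
  partitions, so the tree costs $\tO(n+u)$ work in total and $\tO(1)$
  depth per update.
\end{proof}

\subsection{Finding a cover}
\label{sec:decode}

Let $H$ and $H'$ be two independent families, each consisting of
$\lceil c'\log m\rceil$ independent uniformly random functions
$Q\to\{1,\dots,16g\}$, where $c'$ is a large constant. We number the
bits of a state from $1$ to $\lceil\log n\rceil$, and we agree that bit
$0$ of every state is $1$. Our tests are the $\tO(g^2)$ sets
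\[
  S(h,i,j,b)=\{q\mid h(q)=i\text{ and bit $b$ of $q$ is }1\}
  \ \cup\ \{q\mid h(q)=j\},
\]
for $h\in H\cup H'$, $1\le i,j\le16g$ and
$0\le b\le\lceil\log n\rceil$.

A function $h$ \emph{isolates} two distinct states $p,q$ from a set $Z$
if, within $Z\cup\{p,q\}$, the value $h(p)$ is taken only at $p$ and
the value $h(q)$ only at $q$. A family is \emph{good for $Z$} if any
two distinct states are isolated from $Z$ by one of its members. If
$|Z|\le2g$, isolation amounts to at most $4g+1$ inequalities, each of
which fails with probability $1/(16g)$. It thus fails with probability
less than $1/2$. A union bound over the pairs of states shows that
\begin{equation}
  \label{eq:good}
  \text{for a fixed $Z$ with $|Z|\le2g$, each of $H,H'$ is good for $Z$
    with probability $\ge1-n^2m^{-c'}$.}
\end{equation}

The procedure $\Decode$ reads the outcomes of the tests and performs
three steps.
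\begin{enumerate}
\item For each $h\in H$ and all $i,j$, form the number whose bit
  $b\ge1$ is $1$ exactly when $S(h,i,j,b)$ is positive. The numbers so
  formed that are states are the \emph{candidates}.
\item Call a pair $(q,y)$ \emph{suspect} if $q\ne y$ and
  $S(h,h(q),h(y),0)$ is positive for every $h\in H$. For a candidate
  $q$ in the block $X$ of $B$, let $Y_q$ consist of the
  $\min(|X|,2g+1)$ least states of $X$. Let $C$ be the set of
  candidates $q$ such that $(q,y)$ is suspect for at least half of the
  $y\in Y_q$.
\item \emph{Give up} if $|C|>2g$, or if $S(h,i,j,0)$ is positive for
  some $h\in H'$ and $i,j\notin h(C)$. Otherwise return $C$.
\end{enumerate}
There are $\tO(g^2)$ candidates and each costs $\tO(g)$ in the second
step. So $\Decode$ takes work $\tO(g^3)$ and depth $\tO(1)$.

\begin{lem}
  \label{lem:decode}
  Let $P\subseteq B$, and put $P'=R^\ell(P)$ and $M=M(B,P')$.
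  \begin{enumerate}
  \item[(a)] If $|M|\le g$ and $H$ is good for $M$, then $\Decode$ does
    not give up.
  \item[(b)] If $\Decode$ returns $C$ and $H'$ is good for $C$, then
    $C$ is a cover of $(B,P')$.
  \end{enumerate}
\end{lem}
\begin{proof}
  (a) Since $M$ is a cover, every test disjoint from $M$ is negative.

  We first show that $M\subseteq C$. Let $q\in M$, let $X$ be its block
  in $B$, and take $r\in X\setminus M$. Then $(q,r)\in B\setminus P'$.
  Choose $h\in H$ that isolates $q,r$ from $M$, and consider the test
  $S(h,h(q),h(r),b)$. If bit $b$ of $q$ is $1$, this test contains $q$
  and $r$, and is positive. If that bit is $0$, the test is disjoint
  from $M$, and is negative. Hence $q$ is a candidate.

  The part of $X$ containing $q$ has at most $|X|/2$ states, because it
  is not the chosen largest part. It has at most $g$ states, because it
  is contained in $M$. So at least half of $Y_q$ lies outside this
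  part, whether $Y_q=X$ or $|Y_q|=2g+1$. For each such $y$, the pair
  $(q,y)$ is in $B\setminus P'$ and is therefore suspect. Thus
  $q\in C$.

  Next we bound $|C|$. Let $q\in C\setminus M$, in the block $X$ of
  $B$. If $y\notin M$ and $y\ne q$, some $h\in H$ isolates $q,y$ from
  $M$. The test $S(h,h(q),h(y),0)$ is then disjoint from $M$, so
  $(q,y)$ is not suspect. It follows that at least half of $Y_q$ lies
  in $M$. This forces $|Y_q|\le2g$, hence $Y_q=X$ and
  $|X|\le2|X\cap M|$. In the blocks that contain no such $q$ we have
  $X\cap C=X\cap M$. Summing over all blocks gives $|C|\le2|M|\le2g$.

  Finally, a test $S(h,i,j,0)$ with $i,j\notin h(C)$ is disjoint from
  $C\supseteq M$, so it is negative. Hence $C$ is returned.

  (b) Suppose that $(p,q)\in B\setminus P'$ with $p,q\notin C$. Some
  $h\in H'$ isolates $p,q$ from $C$. Then $h(p),h(q)\notin h(C)$ and
  $S(h,h(p),h(q),0)$ is positive, so $\Decode$ would have given up.
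\end{proof}

\subsection{The algorithm}
\label{sec:algorithm}

We draw $H$ and $H'$, update both $B$ and $P$ to $P_0$, and maintain
all the tests in parallel by Lemma~\ref{lem:tests}. We then repeat the
following \emph{epoch}.
\begin{enumerate}
\item Update $B$ to $P$.
\item Perform one round on $P$.
\item At most $\ell$ times, call $\Decode$ and use the returned set to
  perform a jump. Go to step~4 as soon as $\Decode$ gives up.
\item Perform $\ell$ rounds on $P$. If one of them relabels no state,
  stop and output $P$.
\end{enumerate}
The update in step~1 is described by the states relabelled in $P$ since
$B$ was last set to $P$, grouped by their current labels. Step~2
ensures that $P\subseteq R(B)$, as Lemma~\ref{lem:jump} requires.
Rounds are performed by Lemma~\ref{lem:round}. Its hypothesis holds
because the previous update of $P$ was a round, a jump, or the initial
update from $Q\times Q=R(Q\times Q)$.

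\begin{proof}[Proof of Theorem~\ref{thm:main}]
  \emph{Correctness.} Consider the $O(n^2)$ pairs $(P_s,P_t)$ with
  $s\le t\le n$ as possible values of $(B,R^\ell(P))$. For each of
  them, the set $M(P_s,P_t)$ depends only on the input. The set $C$
  computed by the first two steps of $\Decode$ depends only on the
  input, the pair and $H$, and so is independent of $H'$.
  By~\eqref{eq:good} and a union bound, the following holds with high
  probability for all these pairs at once: $H$ is good for $M(P_s,P_t)$
  if this set has at most $g$ states, and $H'$ is good for $C$ if
  $|C|\le2g$.

  Assume this, and assume that no jump errs when it is given a cover.
  Jumps use fresh random bits and, as we show below, there are $\tO(n)$
  of them before any error, so this too has high probability. By
  induction along the execution, using Lemmas~\ref{lem:decode}(b)
  and~\ref{lem:jump}, $B$ and $P$ are always members of the Moore
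  sequence, and each jump replaces $P$ by $R^\ell(P)$. When the
  algorithm stops we have $P=R(P)$, so $P$ is the equivalence of
  states.

  \emph{Number of epochs.} Consider an epoch in which the algorithm
  does not stop. Suppose first that it performs $\ell$ jumps. These
  skip $\ell^2=g$ rounds of the Moore sequence, which is still not
  constant afterwards. So the number of blocks grows by at least $g$,
  and there are at most $n/g$ such epochs.

  Suppose instead that $\Decode$ gives up. Let $P'=R^\ell(P)$ at that
  moment. By Lemma~\ref{lem:decode}(a), every cover of $(B,P')$ has
  more than $g$ states. Step~4 brings $P$ to $P'$. The states
  relabelled in $P$ during the epoch form a cover of $(B,P')$, since
  two states that keep a common label stay in the same block. So more
  than $g$ states are relabelled, and by~\eqref{eq:halving} there are
  at most $(n\log n)/g$ such epochs.

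  As $g\le n$, there are $O((n\log n)/\ell^2)$ epochs in all. Hence
  there are $\tO(n/\ell)$ updates of $B$ and $P$, and $\tO(n/\ell)$
  calls to $\Decode$.

  \emph{Depth.} An epoch contains one update of $B$, of depth
  $\tO(\ell)$ by Lemma~\ref{lem:tests}. It also contains $O(\ell)$
  rounds, jumps and calls to $\Decode$, each of depth $\tO(1)$ with the
  upkeep of the tests included. The total depth is
  $\tO(n/\ell^2)\cdot\tO(\ell)=\tO(n/\rho)$.

  \emph{Work.} By Lemma~\ref{lem:round} and~\eqref{eq:halving}, the
  rounds cost $\tO(m)$ in total, and the updates of $B$ itself cost
  $\tO(n)$. The $\tO(g^2)$ tests cost $\tO(\ell m)$ each in
  expectation, that is, $\tO(m\ell^5)$ together. The jumps and the
  calls to $\Decode$ cost
  \[
    \tO(n/\ell)\cdot\tO(kg+g^3)=\tO(m\ell+n\ell^5).
  \]
  The expected work is therefore $\tO(m\rho^5)$. The use of~\cite{AABD}
  is legitimate: all partitions and labels, and so all edge updates,
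  are determined by the input, by $H$ and $H'$, and by the random bits
  of the jumps.

  To pass from expected work to a bound that always holds, we run
  $O(\log m)$ independent copies in parallel. We abort any copy that
  exceeds a suitable constant multiple of the bounds above, and return
  the output of a copy that finishes. By Markov's inequality, one does
  with high probability.
\end{proof}

\begin{rem}
  All the values of $P$ belong to the Moore sequence, and yet the linear
  lower bound of~\cite{Groote} does not apply. That bound concerns
  algorithms in which each split is justified by a single transition
  into the preceding partition. A jump separates states on the strength
  of words of length~$\ell$.
\end{rem}

\section{Conclusion}
\label{sec:conclusion}

Deterministic automata can be minimized in polynomially sublinear depth
with an arbitrarily small polynomial overhead in work, and in
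polylogarithmic depth at the cost of matrix multiplication. Neither
algorithm builds the graph of pairs of states.

The trade-off relies on the existence of a left adjoint to the
refinement operator. For nondeterministic systems the corresponding
operator does not preserve intersections and so has no left adjoint.
The method therefore does not extend to bisimilarity, which is
P-complete~\cite{BGS}.

We have no reason to believe that the exponent $5$ is optimal. One
factor $\rho$ pays for the layers of a test, and the other four for the
number of tests. It remains open whether depth $n^{1-\Omega(1)}$ is
possible with work $\tO(m)$, as it is for directed
reachability~\cite{Fineman,JLS}, and whether our bounds can be matched
without randomness.

\begin{thebibliography}{99}
\small

\bibitem{AABD} U.~A. Acar, D.~Anderson, G.~E. Blelloch, and
  L.~Dhulipala. Parallel batch-dynamic graph connectivity. In
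  \emph{SPAA}, 2019. Full version: arXiv:1903.08794.

\bibitem{ASS} M.~Agrawal, C.~Saha, and N.~Saxena. Quasi-polynomial
  hitting-set for set-depth-$\Delta$ formulas. In \emph{STOC}, 2013.

\bibitem{Alon} N.~Alon, R.~Beigel, S.~Kasif, S.~Rudich, and
  B.~Sudakov. Learning a hidden matching. \emph{SIAM J. Comput.},
  33(2), 2004.

\bibitem{BGS} J.~Balcázar, J.~Gabarró, and M.~Sántha. Deciding
  bisimilarity is P-complete. \emph{Formal Aspects of Computing}, 4,
  1992.

\bibitem{CC} A.~Cardon and M.~Crochemore. Partitioning a graph in
  $O(|A|\log_2|V|)$. \emph{Theoret. Comput. Sci.}, 19, 1982.

\bibitem{ChoHuynh} S.~Cho and D.~T. Huynh. The parallel complexity of
  coarsest set partition problems. \emph{Inform. Process. Lett.},
  42:89--94, 1992.

\bibitem{CM} G.~Cormode and S.~Muthukrishnan. What's hot and what's
  not: tracking most frequent items dynamically. \emph{ACM Trans.
    Database Syst.}, 30(1), 2005.

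\bibitem{DKS} C.~Dwork, P.~C. Kanellakis, and L.~Stockmeyer. Parallel
  algorithms for term matching. \emph{SIAM J. Comput.}, 17(4), 1988.

\bibitem{ES} S.~Even and Y.~Shiloach. An on-line edge-deletion
  problem. \emph{J. ACM}, 28(1), 1981.

\bibitem{Fineman} J.~T. Fineman. Nearly work-efficient parallel
  algorithm for digraph reachability. In \emph{STOC}, 2018.

\bibitem{FSS} M.~A. Forbes, R.~Saptharishi, and A.~Shpilka. Hitting
  sets for multilinear read-once algebraic branching programs, in any
  order. In \emph{STOC}, 2014.

\bibitem{Groote} J.~F. Groote, J.~Martens, and E.~P. de~Vink.
  Lowerbounds for bisimulation by partition refinement. \emph{Log.
    Methods Comput. Sci.}, 19(2), 2023.

\bibitem{HS} J.~Hartmanis and R.~E. Stearns. \emph{Algebraic Structure
    Theory of Sequential Machines}. Prentice-Hall, 1966.

\bibitem{Heemstra} J.~Heemstra, J.~Martens, and A.~Wijs. Evaluating
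  massively parallel algorithms for DFA minimisation, equivalence
  checking and inclusion checking. arXiv:2508.20735, 2025.

\bibitem{Hopcroft} J.~E. Hopcroft. An $n\log n$ algorithm for
  minimizing states in a finite automaton. In \emph{Theory of Machines
    and Computations}. Academic Press, 1971.

\bibitem{HK} J.~E. Hopcroft and R.~M. Karp. A linear algorithm for
  testing equivalence of finite automata. Technical Report 71-114,
  Cornell University, 1971.

\bibitem{JaJaRyu} J.~JáJá and K.~W. Ryu. An efficient parallel
  algorithm for the single function coarsest partition problem.
  \emph{Theoret. Comput. Sci.}, 129(2):293--307, 1994.

\bibitem{JLS} A.~Jambulapati, Y.~P. Liu, and A.~Sidford. Parallel
  reachability in almost linear work and square root depth. In
  \emph{FOCS}, 2019.

\bibitem{KNS} A.~Karczmarz, W.~Nadara, and M.~Soko{\l}owski. Strongly
  polynomial parallel work-depth tradeoffs for directed SSSP. In
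  \emph{SODA}, 2026.

\bibitem{Kiefer} S.~Kiefer, A.~S. Murawski, J.~Ouaknine, B.~Wachter,
  and J.~Worrell. On the complexity of equivalence and minimisation for
  $\mathbb{Q}$-weighted automata. \emph{Log. Methods Comput. Sci.},
  9(1), 2013.

\bibitem{MartensWijs} J.~Martens and A.~Wijs. An evaluation of
  massively parallel algorithms for DFA minimization. In
  \emph{GandALF}, 2024. arXiv:2410.22764.

\bibitem{Moore} E.~F. Moore. Gedanken-experiments on sequential
  machines. In \emph{Automata Studies}. Princeton University Press,
  1956.

\bibitem{PVW} W.~Paul, U.~Vishkin, and H.~Wagener. Parallel
  dictionaries on 2--3 trees. In \emph{ICALP}, 1983.

\bibitem{Schwartz} J.~T. Schwartz. Fast probabilistic algorithms for
  verification of polynomial identities. \emph{J. ACM},
  27(4):701--717, 1980.

\bibitem{Spencer} T.~H. Spencer. Time-work tradeoffs for parallel
  algorithms. \emph{J. ACM}, 44(5), 1997.

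\bibitem{Tewari} A.~Tewari, U.~Srivastava, and P.~Gupta. A parallel DFA
  minimization algorithm. In \emph{HiPC}, 2002.

\bibitem{TDB} T.~Tseng, L.~Dhulipala, and G.~Blelloch. Batch-parallel
  Euler tour trees. In \emph{ALENEX}, 2019. Full version:
  arXiv:1810.10738.

\bibitem{Tzeng} W.-G. Tzeng. On path equivalence of nondeterministic
  finite automata. \emph{Inform. Process. Lett.}, 58(1):43--46, 1996.

\bibitem{UY} J.~D. Ullman and M.~Yannakakis. High-probability parallel
  transitive-closure algorithms. \emph{SIAM J. Comput.}, 20(1), 1991.

\end{thebibliography}

\end{document}
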